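\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[top=3cm, bottom=2cm, left=3cm, right=3cm]{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}

\DeclareMathOperator{\Leb}{Leb}

\title[Diffusive equations and thick control supports: a short proof]{A short proof of stabilization and approximate null-controllability for diffusive equations from thick control supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\sloppy

\begin{abstract} We give a short and self-contained proof of the theorems of P.~Alphonse and J.~Martin according to which thickness characterizes the sets $\omega\subset\mathbb R^n$ from which the equation $\partial_tf+F(\vert D_x\vert)f=h\mathbbm 1_{\omega}$ is stabilizable, or approximately null-controllable with uniform cost. The approximate null-control is the product of a function of space, which matches the low frequencies of the initial datum, and of a function of time, which filters out the other frequencies. Neither quasi-analytic classes nor duality with observability estimates are needed. As a result, the quasi-analyticity assumption of the original controllability theorem is weakened to $\lim_{+\infty}F=+\infty$, a condition met by every fractional heat equation.
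\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the control system
\begin{equation}\label{EF}\tag{$E_F$}
\left\{\begin{aligned}
	& \partial_tf(t,x) + F(\vert D_x\vert) f(t,x) = h(t,x)\mathbbm 1_{\omega}(x),\quad t>0,\ x\in\mathbb R^n, \\
	& f(0,\cdot) = f_0\in L^2(\mathbb R^n).
\end{aligned}\right.
\end{equation}
Throughout, $F:[0,+\infty)\rightarrow\mathbb R$ is continuous and bounded from below, $F(\vert D_x\vert)$ acts by multiplication by $F(\vert\xi\vert)$ on the Fourier side, and $\omega\subset\mathbb R^n$ is measurable. The relevant geometric condition on $\omega$ is the following one.

\begin{dfn} We call $\omega$ \textit{thick} if there are $\gamma\in(0,1)$ and $L>0$ such that
\begin{equation}\label{thick}
	\forall x\in\mathbb R^n,\quad\Leb(\omega\cap(x + [0,L]^n))\geq\gamma L^n.
\end{equation}
\end{dfn}

For $F(r)=r^{2s}$, thickness is equivalent to exact null-controllability when $s=1$, by \cite{EV, WWZZ}, and more generally when $s>1/2$, by \cite{AB}. This breaks down for $s<1/2$, see \cite{K}, although thickness remains equivalent to stabilizability for every $s>0$, see \cite{HWW}. General symbols were studied by P.~Alphonse and J.~Martin in \cite{AM}, which contains two main theorems. The first one (Theorem 2.1 there) relates thickness to stabilization and gives explicit feedbacks. The second one (Theorem 2.6 there) states that thickness is equivalent to approximate null-controllability with uniform cost in any time, provided that the numbers
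\begin{equation}\label{MF}
	M^F_k=\sup_{r\geq0}r^ke^{-F(r)},\quad k\geq0,
\end{equation}
are finite and form a quasi-analytic sequence.

The proof of this second theorem exploits the regularity of the solutions in space. It combines the duality results of \cite{TWX}, the Denjoy-Carleman theorem, a decomposition into good and bad cubes, and a propagation of smallness estimate for quasi-analytic functions from \cite{JM}. The same scheme is applied in space-time in \cite{AM2}, where moving supports are allowed and fractional heat equations are treated for $s\geq1/2$. A lighter method, used in \cite{HWW, LWXY, EGST} and recently applied in \cite{BST}, is to cut the frequencies at a level $R$, to handle the low ones by the Logvinenko-Sereda inequality at a price $e^{CR}$, and to let the high ones decay freely. The decay then has to make up for this price. When $F$ grows at most linearly, as for the half heat equation, this method therefore only gives results in large time.

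We prove both theorems of \cite{AM} from scratch. Our main observation is that the free decay does not have to make up for anything. A control of the form $u(T-t)v(x)$ contributes $\Phi_u(F(\vert D_x\vert))\mathbbm 1_{\omega}v$ to the state at time $T$, where $\Phi_u$ is the Laplace transform of $u$, and $\Phi_u$ can be taken uniformly close to any compactly supported continuous function. Since $u$ may be chosen \emph{after} $R$, the size of the constant in the Logvinenko-Sereda inequality becomes irrelevant, and so does the growth rate of $F$.

The ingredients, taken separately, are classical. The use of analyticity in time in approximate controllability goes back at least to H.~O.~Fattorini \cite{Fa}, and designing a scalar control through its Laplace transform is the idea of the moment method \cite{FR}. The feedback is that of \cite{AM}, and we estimate it by a triangular decomposition in the manner of \cite{Tr}, instead of a Lyapunov function. The necessity of thickness comes from translation invariance, as in \cite{EV, WWZZ, HWW, AM}, with a weak limit replacing the computations on test functions. Finally, the Logvinenko-Sereda inequality is proved in full, by the known Poisson kernel argument, see \cite{HJ}. Only textbook results are thus used without proof.

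\subsubsection*{Outline of the work} The theorems are stated in Section \ref{results}, and the one on stabilization is proved in Section \ref{stab}. Section \ref{laplace} contains a density lemma for Laplace transforms, from which the controls are built in Section \ref{cunc}. The Logvinenko-Sereda inequality is proved in Section \ref{appendix}.

\subsubsection*{Notations} We adopt the following conventions.
\begin{enumerate}[label=\textbf{\arabic*.},leftmargin=* ,parsep=2pt,itemsep=0pt,topsep=2pt]
	\item We write $\langle\cdot,\cdot\rangle$ and $\Vert\cdot\Vert$ for the inner product and the norm of $L^2(\mathbb R^n)$. The operator norm is also written $\Vert\cdot\Vert$.
	\item We set $A=F(\vert D_x\vert)$, $m=\inf F$ and $\alpha_R=\inf_{r\geq R}F(r)$.
	\item If $\psi$ is bounded and continuous on $[m,+\infty)$, then $\psi(A)$ is the Fourier multiplier with symbol $\psi(F(\vert\xi\vert))$. By Plancherel's theorem, $\Vert\psi(A)\Vert\le\sup\vert\psi\vert$ and $\Vert e^{-tA}\Vert=e^{-tm}$ for $t\geq0$.
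	\item $H_R$ is the space of functions in $L^2(\mathbb R^n)$ whose Fourier transform is supported in $\{\vert\xi\vert\le R\}$, and $K_R$ is the orthogonal projection onto $H_R$.
\end{enumerate}

\section{Statement of the main results}\label{results}

Solutions of \eqref{EF} are understood in the mild sense, that is,
\begin{equation}\label{duhamel}
	f(T)=e^{-TA}f_0+\int_0^Te^{-(T-t)A}\mathbbm 1_{\omega}h(t)\ \mathrm dt.
\end{equation}
With the terminology of \cite{AM}, we say that \eqref{EF} is
\begin{enumerate}[label=$(\roman*)$,leftmargin=* ,parsep=2pt,itemsep=0pt,topsep=2pt]
	\item \textit{approximately null-controllable with uniform cost} from $\omega$ in time $T>0$ if for each $\varepsilon>0$ there is $\kappa>0$ such that
	\begin{equation}\label{steer}
		\forall f_0\in L^2(\mathbb R^n),\ \exists h,\quad\Vert f(T)\Vert\le\varepsilon\Vert f_0\Vert\quad\text{and}\quad\Vert h\Vert_{L^2((0,T)\times\omega)}\le\kappa\Vert f_0\Vert;
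	\end{equation}
	\item \textit{exponentially stabilizable} from $\omega$ at rate $\alpha>0$ if there are a bounded operator $K$ on $L^2(\mathbb R^n)$ and $M\geq1$ such that $\Vert e^{-t(A+\mathbbm 1_{\omega}K)}\Vert\le Me^{-\alpha t}$ for all $t\geq0$;
	\item \textit{rapidly stabilizable} from $\omega$ if $(ii)$ holds for every $\alpha>0$.
\end{enumerate}

\subsection{Stabilization} The first statement contains Theorem 2.1 of \cite{AM}.

\begin{thm}\label{thmstab} Let $F:[0,+\infty)\rightarrow\mathbb R$ be continuous with $m=\inf F>-\infty$, and let $\omega\subset\mathbb R^n$ be measurable.
\begin{enumerate}[label=$(\roman*)$,leftmargin=* ,parsep=2pt,itemsep=0pt,topsep=2pt]
	\item If \eqref{EF} is exponentially stabilizable from $\omega$ at some rate $\alpha>m$, then $\omega$ is thick.
	\item If $\omega$ is thick, there is $C=C(\omega)\geq1$ such that, with $N_R=Ce^{CR}$, we have for all $R>0$ and $t\geq0$,
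	\begin{equation}\label{decay}
	\begin{aligned}
		\big\Vert e^{-t(A+N_R(\alpha_R-m)\mathbbm 1_{\omega}K_R)}\big\Vert & \le\big(1+N_R(\alpha_R-m)t\big)e^{-\alpha_Rt} \\
		& \le\sqrt2N_Re^{-(\alpha_R+m)t/2}.
	\end{aligned}
	\end{equation}
	\item If $\omega$ is thick, \eqref{EF} is exponentially stabilizable from $\omega$ at every rate $0<\alpha<\liminf_{+\infty}F$.
\end{enumerate}
\end{thm}

Assertion $(iii)$ follows from the first bound in \eqref{decay}, by taking $R$ such that $\alpha_R>\alpha$. In \cite{AM}, assertion $(i)$ is stated for $m\le0$, in which case $\alpha>m$ is automatic. Assertion $(ii)$ is stated there with the second bound in \eqref{decay}, for large $R$ and when $\liminf_{+\infty}F>m$, and stabilizability is obtained when $\liminf_{+\infty}F>\vert m\vert$. Assertions $(i)$ and $(iii)$ also give at once the following form of Corollaries 2.2 and 2.3 of \cite{AM}.

\begin{cor} When $m\le0<\liminf_{+\infty}F$, the thickness of $\omega$ is equivalent to the exponential stabilizability of \eqref{EF} from $\omega$. When $\lim_{+\infty}F=+\infty$, it is equivalent to the rapid stabilizability of \eqref{EF} from $\omega$.
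\end{cor}

\subsection{Cost-uniform approximate null-controllability} The second statement is the one whose proof is shortened the most.

\begin{thm}\label{thmcont} Let $F:[0,+\infty)\rightarrow\mathbb R$ be continuous with $\lim_{+\infty}F=+\infty$, let $\omega\subset\mathbb R^n$ be measurable, and let $T>0$. Then \eqref{EF} is approximately null-controllable with uniform cost from $\omega$ in time $T$ if and only if $\omega$ is thick.
\end{thm}

This contains Theorem 2.6 of \cite{AM}. Indeed, the finiteness of the single number $M^F_1$ in \eqref{MF} already gives $F(r)\geq\log r-\log M^F_1$ for $r>0$, so that $\lim_{+\infty}F=+\infty$.

\begin{ex} Theorem \ref{thmcont} applies to $F(r)=r^{2s}$ for every $s>0$, and even to $F(r)=\log\log(e+r)$. The latter symbol and the range $0<s<1/2$ are not covered by \cite{AM, AM2}, and we are not aware of an earlier proof for them in a prescribed time. There is no conflict with the lack of exact null-controllability proved in \cite{K}, since $\kappa$ may blow up as $\varepsilon\rightarrow0$. Some assumption on $F$ is needed: for $F=0$, one has $f(T)=f_0$ outside $\omega$, whatever the control.
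\end{ex}

\section{Proof of the stabilization results}\label{stab}

\subsection{Proof of Theorem \ref{thmstab}: assertion $(i)$} The necessity of thickness in both theorems comes from the next lemma. It says that controls of bounded cost acting on a non-thick set cannot improve on the free decay.

\begin{lem}\label{necessary} If \eqref{steer} holds for some $T>0$, $\kappa>0$ and $0<\varepsilon<e^{-Tm}$, then $\omega$ is thick.
\end{lem}

\begin{proof} Suppose that $\omega$ is not thick. For each $j\geq1$, it then has a translate $\omega_j$ such that $\Leb(\omega_j\cap[-j,j]^n)\le1/j$. In particular, $\Vert g\Vert_{L^2(\omega_j)}\rightarrow0$ for every $g\in L^2(\mathbb R^n)$.

As $A$ commutes with translations, \eqref{steer} holds for each $\omega_j$ with the same constants. Fix $f_0$, and let $f_j$ be the corresponding controlled solutions. For every $g\in L^2(\mathbb R^n)$, formula \eqref{duhamel}, the Cauchy-Schwarz inequality and dominated convergence give
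$$\big\vert\langle f_j(T)-e^{-TA}f_0,g\rangle\big\vert\le\kappa\Vert f_0\Vert\bigg(\int_0^T\Vert e^{-tA}g\Vert^2_{L^2(\omega_j)}\ \mathrm dt\bigg)^{1/2}\underset{j\rightarrow+\infty}{\longrightarrow}0.$$
Thus $e^{-TA}f_0$ is the weak limit of $f_j(T)$, and $\Vert e^{-TA}f_0\Vert\le\varepsilon\Vert f_0\Vert$. Since $f_0$ is arbitrary, we get $e^{-Tm}\le\varepsilon$, a contradiction.
\end{proof}

Assume now that $\Vert e^{-t(A+\mathbbm 1_{\omega}K)}\Vert\le Me^{-\alpha t}$ for all $t\geq0$, with $\alpha>m$. The function $f(t)=e^{-t(A+\mathbbm 1_{\omega}K)}f_0$ solves \eqref{EF} with the control $h(t)=-Kf(t)$, which satisfies $\Vert h(t)\Vert\le M\Vert K\Vert\Vert f_0\Vert$. Hence \eqref{steer} holds for every $T>0$, with $\varepsilon=Me^{-\alpha T}$ and some $\kappa$. For large $T$ we have $\varepsilon<e^{-Tm}$, and Lemma \ref{necessary} shows that $\omega$ is thick.

\subsection{Proof of Theorem \ref{thmstab}: assertion $(ii)$} In the positive results, thickness is only used through the following inequality, which is proved in Section \ref{appendix}.

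\begin{prop}[Logvinenko-Sereda inequality]\label{LS} If $\omega$ is thick, there is $C=C(\omega)\geq1$ such that, with $N_R=Ce^{CR}$,
$$\forall R>0,\forall g\in H_R,\quad\Vert g\Vert^2\le N_R\Vert g\Vert^2_{L^2(\omega)}.$$
Equivalently, the bounded selfadjoint operator $S_R:g\mapsto K_R\mathbbm 1_{\omega}g$ on $H_R$ satisfies $S_R\geq1/N_R$.
\end{prop}

Set $a=\alpha_R-m\geq0$ and write $A+aN_R\mathbbm 1_{\omega}K_R=B+Q$, where
$$B=A+aN_RK_R\mathbbm 1_{\omega}K_R,\qquad Q=aN_R(1-K_R)\mathbbm 1_{\omega}K_R.$$
The operator $B$ is selfadjoint and commutes with $K_R$. On $H_R$ it equals $A+aN_RS_R\geq m+a=\alpha_R$, and on $H_R^{\perp}$ it equals $A\geq\alpha_R$. Therefore $\Vert e^{-tB}\Vert\le e^{-\alpha_Rt}$. As $Q$ is bounded, $f(t)=e^{-t(B+Q)}f_0$ satisfies Duhamel's formula
$$f(t)=e^{-tB}f_0-\int_0^te^{-(t-s)B}Qf(s)\ \mathrm ds.$$
Applying $K_R$ and using $K_RQ=0$, we find $K_Rf(t)=K_Re^{-tB}f_0$, so that $\Vert Qf(s)\Vert\le aN_Re^{-\alpha_Rs}\Vert f_0\Vert$. The same formula now yields
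$$\Vert f(t)\Vert\le(1+aN_Rt)e^{-\alpha_Rt}\Vert f_0\Vert,$$
which is the first bound in \eqref{decay}. The second one follows from $1+aN_Rt\le N_R(1+at)\le\sqrt2N_Re^{at/2}$, where we used that $(1+x)^2\le2+2x+x^2\le2e^x$ for $x\geq0$. Theorem \ref{thmstab} is proved.

\section{Laplace transforms on a bounded time interval}\label{laplace}

Let $C_0$ be the space of continuous functions on $[m,+\infty)$ that tend to $0$ at infinity, with the uniform norm. Given $T>0$ and $u\in L^2(0,T)$, we set
$$\Phi_u(\lambda)=\int_0^Tu(t)e^{-t\lambda}\ \mathrm dt,\quad\lambda\geq m.$$
By dominated convergence, $\Phi_u\in C_0$. The following fact is standard.

\begin{lem}\label{dense} For every $T>0$, the subspace $\{\Phi_u:u\in L^2(0,T)\}$ is dense in $C_0$.
\end{lem}

\begin{proof} By the Hahn-Banach and Riesz theorems, it suffices to show that a finite complex measure $\mu$ on $[m,+\infty)$ which annihilates every $\Phi_u$ is zero. The function $t\mapsto\int e^{-t\lambda}\,\mathrm d\mu(\lambda)$ is holomorphic for $\operatorname{Re}t>0$ and bounded on $(0,T)$. By Fubini's theorem it is orthogonal to $L^2(0,T)$, so it vanishes on $(0,T)$, and hence identically. Taking $t=1,2,\ldots$, we see that $\mu$ annihilates all polynomials in $e^{-\lambda}$ without constant term. These are dense in $C_0$ by Weierstrass' theorem on $[0,e^{-m}]$, so $\mu=0$.
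\end{proof}

\section{Proof of the approximate null-controllability result}\label{cunc}

\subsection{Proof of Theorem \ref{thmcont}: sufficient part} Let $\omega$ be thick and let $T,\varepsilon>0$. Consider the compactly supported function $\varphi\in C_0$ given by
$$\varphi(\lambda)=\max\big(e^{-T\lambda}-\varepsilon/2,0\big).$$
Since $\lim_{+\infty}F=+\infty$, there is $R>0$ such that $\varphi(F(r))=0$ for $r\geq R$, and then $\varphi(A)=\varphi(A)K_R$. Once $R$ is fixed, Lemma \ref{dense} provides $u\in L^2(0,T)$ such that
$$\sup_{\lambda\geq m}\vert\varphi(\lambda)-\Phi_u(\lambda)\vert\le\frac{\varepsilon}{2N_R}.$$
By Proposition \ref{LS}, the operator $S_R$ is invertible on $H_R$, with $\Vert S_R^{-1}\Vert\le N_R$. Given $f_0\in L^2(\mathbb R^n)$, we take the control
\begin{equation}\label{control}
	h(t,x)=-u(T-t)v(x),\quad\text{where}\quad v=S_R^{-1}K_Rf_0.
\end{equation}
We have $\Vert v\Vert\le N_R\Vert f_0\Vert$ and $K_R\mathbbm 1_{\omega}v=K_Rf_0$, whence $\varphi(A)\mathbbm 1_{\omega}v=\varphi(A)f_0$. Formula \eqref{duhamel} therefore reads
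\begin{equation}\label{final}
	f(T)=e^{-TA}f_0-\Phi_u(A)\mathbbm 1_{\omega}v=\big(e^{-TA}-\varphi(A)\big)f_0+(\varphi-\Phi_u)(A)\mathbbm 1_{\omega}v.
\end{equation}
Each of the last two terms has norm at most $\frac{\varepsilon}2\Vert f_0\Vert$, by the choices of $\varphi$ and $u$ respectively. This proves \eqref{steer} with $\kappa=N_R\Vert u\Vert_{L^2(0,T)}$, which does not depend on $f_0$.

\subsection{Proof of Theorem \ref{thmcont}: necessary part} This is Lemma \ref{necessary}, applied with $\varepsilon=e^{-Tm}/2$. The proof of Theorem \ref{thmcont} is complete.

\begin{rk} The same construction proves Proposition 2.10 of \cite{AM}, again under the sole assumption $\lim_{+\infty}F=+\infty$: if $\Leb(\omega)>0$, then each $f_0$ can be driven arbitrarily close to $0$ in any time $T>0$. Indeed, the elements of $H_R$ are real-analytic and $\langle S_Rg,g\rangle=\Vert g\Vert^2_{L^2(\omega)}$, so $S_R$ is injective. Being selfadjoint, it has dense range. For an arbitrary $v\in H_R$, the right-hand side of \eqref{final} contains the additional term $\varphi(A)(K_Rf_0-S_Rv)$. One first chooses $v$ to make this term small, and then $u$ to make $(\varphi-\Phi_u)(A)\mathbbm 1_{\omega}v$ small.
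\end{rk}

\begin{rk} Like Theorem 2.6 of \cite{AM}, Theorem \ref{thmcont} gives no explicit bound on the cost. The argument also relies on $\omega$ being independent of time. It therefore does not replace the quantitative results of \cite{AM2} on moving supports.
\end{rk}

\section{Appendix}\label{appendix}

We prove here Proposition \ref{LS}. The inequality goes back to \cite{LS}, and \cite{AM} uses the version of O.~Kovrijkine \cite{Kov}, whose sharp dependence on $\gamma$ is not needed for our purpose. The proof below is a variant of the older one by harmonic measure, for which we refer to \cite{HJ}. It rests on the Poisson-Jensen inequality, see e.g. \cite{Ga} (Chapter II, Section 4): if $w$ is holomorphic in the upper half-plane, and bounded and continuous on its closure, then
\begin{equation}\label{PJ}
	\forall x\in\mathbb R,\quad\log\vert w(x+i)\vert\le\frac1{\pi}\int_{\mathbb R}\frac{\log\vert w(y)\vert}{1+(x-y)^2}\ \mathrm dy,
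\end{equation}
the value $-\infty$ being allowed.

Consider the probability density $P(x)=\pi^{-n}\prod_{j=1}^n(1+x_j^2)^{-1}$ on $\mathbb R^n$. By \eqref{thick},
$$P*\mathbbm 1_{\omega}\geq\theta\quad\text{on }\mathbb R^n,\quad\text{where}\quad\theta=\frac{\gamma L^n}{\pi^n(1+L^2)^n}>0.$$
Let $g\in H_R$. After multiplication by $e^{iR(x_1+\ldots+x_n)}$, which does not change $\vert g\vert$, we may assume that the Fourier transform $\widehat g$ is supported in $[0,2R]^n$. Then $g(z)=(2\pi)^{-n}\int e^{iz\cdot\xi}\widehat g(\xi)\,\mathrm d\xi$ is entire, and bounded on the set where all $\operatorname{Im}z_j\geq0$. Put $\tilde g(x)=g(x_1+i,\ldots,x_n+i)$. Its Fourier transform is $e^{-(\xi_1+\ldots+\xi_n)}\widehat g(\xi)$, so that
\begin{equation}\label{shift}
	\Vert\tilde g\Vert^2\geq e^{-4nR}\Vert g\Vert^2.
\end{equation}
Applying \eqref{PJ} in each variable in turn, we get $\log\vert\tilde g\vert^2\le P*\log\vert g\vert^2$. Here Tonelli's theorem applies because $\log\vert g\vert$ is bounded from above. For every $b>0$, Jensen's inequality for the exponential function then gives the pointwise bound
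$$e^{b\theta}\vert\tilde g\vert^2\le\exp\Big(P*\big(b\mathbbm 1_{\omega}+\log\vert g\vert^2\big)\Big)\le P*\big(e^{b\mathbbm 1_{\omega}}\vert g\vert^2\big).$$
We integrate over $\mathbb R^n$ and use \eqref{shift} to obtain
$$e^{b\theta-4nR}\Vert g\Vert^2\le e^b\Vert g\Vert^2_{L^2(\omega)}+\Vert g\Vert^2.$$
With $b=(1+4nR)/\theta$, the left-hand side is at least $2\Vert g\Vert^2$, and so $\Vert g\Vert^2\le e^{(1+4nR)/\theta}\Vert g\Vert^2_{L^2(\omega)}$. This is Proposition \ref{LS}, with $C=\max(e^{1/\theta},4n/\theta)$.

\begin{thebibliography}{99}

\bibitem{AB} P. Alphonse, J. Bernier, \textit{Smoothing properties of fractional Ornstein-Uhlenbeck semigroups and null-controllability}, arXiv:1810.02629.

\bibitem{AM} P. Alphonse, J. Martin, \textit{Stabilization and approximate null-controllability for a large class of diffusive equations from thick control supports}, arXiv:2101.03772. Statements are numbered as in the arXiv version.

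\bibitem{AM2} P. Alphonse, J. Martin, \textit{Approximate null-controllability with uniform cost for the hypoelliptic Ornstein-Uhlenbeck equations}, arXiv:2201.01516.

\bibitem{BST} A. B\"ottcher, P. Stollmann, M. Tautenhahn, \textit{Uncertainty principles and lower bounds for Schr\"odinger operators}, arXiv:2606.15424.

\bibitem{EGST} M. Egidi, D. Gallaun, C. Seifert, M. Tautenhahn, \textit{Sufficient criteria for stabilization properties in Banach spaces}, arXiv:2108.09028.

\bibitem{EV} M. Egidi, I. Veseli\'c, \textit{Sharp geometric condition for null-controllability of the heat equation on $\mathbb R^d$ and consistent estimates on the control cost}, Arch. Math. 111 (2018), 85--99.

\bibitem{Fa} H. O. Fattorini, \textit{Some remarks on complete controllability}, SIAM J. Control 4 (1966), 686--694.

\bibitem{FR} H. O. Fattorini, D. L. Russell, \textit{Exact controllability theorems for linear parabolic equations in one space dimension}, Arch. Rational Mech. Anal. 43 (1971), 272--292.

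\bibitem{Ga} J. B. Garnett, \textit{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{HJ} V. Havin, B. J\"oricke, \textit{The Uncertainty Principle in Harmonic Analysis}, Springer, 1994.

\bibitem{HWW} S. Huang, G. Wang, M. Wang, \textit{Characterizations of stabilizable sets for some parabolic equations in $\mathbb R^n$}, arXiv:2006.10446.

\bibitem{JM} B. Jaye, M. Mitkovski, \textit{Quantitative uniqueness properties for $L^2$ functions with fast decaying, or sparsely supported, Fourier transform}, Int. Math. Res. Not. (2022).

\bibitem{K} A. Koenig, \textit{Lack of null-controllability for the fractional heat equation and related equations}, SIAM J. Control Optim. 58 (2020), 3130--3160.

\bibitem{Kov} O. Kovrijkine, \textit{Some results related to the Logvinenko-Sereda theorem}, Proc. Amer. Math. Soc. 129 (2001), 3037--3047.

\bibitem{LWXY} H. Liu, G. Wang, Y. Xu, H. Yu, \textit{Characterizations of complete stabilizability}, arXiv:2012.07253.

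\bibitem{LS} V. N. Logvinenko, Ju. F. Sereda, \textit{Equivalent norms in spaces of entire functions of exponential type}, Teor. Funkci\u{\i} Funkcional. Anal. i Prilo\v{z}en. 20 (1974), 102--111.

\bibitem{TWX} E. Tr\'elat, G. Wang, Y. Xu, \textit{Characterization by observability inequalities of controllability and stabilization properties}, arXiv:1811.01543.

\bibitem{Tr} R. Triggiani, \textit{On the stabilizability problem in Banach space}, J. Math. Anal. Appl. 52 (1975), 383--403.

\bibitem{WWZZ} G. Wang, M. Wang, C. Zhang, Y. Zhang, \textit{Observable set, observability, interpolation inequality and spectral inequality for the heat equation in $\mathbb R^n$}, J. Math. Pures Appl. 126 (2019), 144--194.

\end{thebibliography}

\end{document}
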